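\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rng}[1]{\langle #1\rangle}

\title{Counting every flip: tight bounds for one-sided\\ non-adaptive testing of $k$-monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function on $\cube$ is $k$-monotone if no ascending sequence of $k+1$ points carries the values $1,0,1,0,\dots$. Grigorescu, Kumar and Wimmer showed that, for $2\le k\le g=o(\sqrt n)$, a non-adaptive tester with one-sided error needs $2^{\Omega(k\sqrt n/g^2)}$ queries to distinguish $k$-monotone functions from functions that are far from $g$-monotone. The upper bound of Canonne et al.\ for this task is $2^{O(\sqrt n\log n)}$.

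We improve both bounds until they match, up to an absolute constant in the exponent.
\begin{enumerate}
\item At any sufficiently small distance $\eps$, and for all $2\le k\le g\le c\sqrt{n/\ln(1/\eps)}$, where $c$ is an absolute constant, the query complexity is
\[ g^{\,\Theta\left(\frac kg\sqrt{n\ln(1/\eps)}\right)}. \]
In particular, at constant distance, testing $k$-monotonicity non-adaptively with one-sided error takes $k^{\Theta(\sqrt n)}$ queries.
\item Throughout this range, querying uniformly random chains is optimal up to a fixed power.
\end{enumerate}
\end{abstract}

\section{Introduction}

In \emph{property testing}, an algorithm reads a few values of a function and must decide whether the function has a given property or is far from having it. Monotonicity is one of the oldest properties studied in this model \cite{GGLRS}, and on the hypercube it can be tested with $\tilde O(\sqrt n)$ queries \cite{KMS}. Canonne et al.\ \cite{CGGKW} proposed testing functions that may change value several times along a chain. Grigorescu, Kumar and Wimmer \cite{GKW} then found that allowing a second change makes the task exponentially harder for non-adaptive testers with one-sided error. In this paper we determine how hard it becomes.

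We begin with the definitions. Points of $\cube$ are identified with subsets of $[n]$ and ordered by inclusion, and $|x|$ is the weight of $x$. The distance $d(f,f')$ between two functions is the fraction of points on which they differ. A function is \emph{$\eps$-far} from a class if its distance to every member is at least $\eps$.

\begin{definition}[$k$-monotonicity]
A \emph{$k$-violation} of a Boolean function $f$ is a sequence $x_0\prec x_1\prec\dots\prec x_k$ such that $f(x_j)=1$ for even $j$ and $f(x_j)=0$ for odd $j$. The function is \emph{$k$-monotone} if it has no $k$-violation. We write $\M_k$ for the class of $k$-monotone functions on $\cube$.
\end{definition}

For $k\le g$, a \emph{one-sided $(k,g)$-tester} accepts every $f\in\M_k$ with probability $1$, and rejects every $f$ that is $\eps$-far from $\M_g$ with probability at least $2/3$. It is \emph{non-adaptive} if it chooses all its queries before seeing any answer. Let $Q(n,k,g,\eps)$ be the least worst-case number of queries of a non-adaptive one-sided $(k,g)$-tester. The case $g=k$ is ordinary testing of $k$-monotonicity. All constants hidden by asymptotic notation are absolute, except where $\eps$ is said to be constant.

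\subsection{Testing $k$-monotonicity on the hypercube}

Canonne et al.\ \cite{CGGKW} gave a non-adaptive one-sided tester with $2^{O(\sqrt n\log n\log(1/\eps))}$ queries, for every $k$. At constant distance they proved a lower bound of $(\Omega(n/k^2))^{k/4}$, and \cite{GKW} proved a lower bound of $2^{\Omega(\sqrt n/k)}$ for $k\ge2$. Thus a factor of $\log n$ was missing from the exponent for $k=2$. For $k$ near $n^{1/4}$, the exponent was only located between about $n^{1/4}$ and $n^{1/2}$. We close both gaps.

\begin{theorem}[The case $g=k$ of Theorem~\ref{thm:main}]\label{thm:diag}
There are constants $c,\eps_0>0$ such that, if $k\ge2$, $0<\eps\le\eps_0$ and $k^2\ln(1/\eps)\le cn$, then
\[ Q(n,k,k,\eps)=k^{\Theta\left(\sqrt{n\ln(1/\eps)}\right)}. \]
\end{theorem}

At constant distance, the lower bound of \cite{GKW} is therefore the right one for bounded $k$, and the upper bound of \cite{CGGKW} is the right one for $k=n^{\Omega(1)}$. In between, the complexity grows with $k$.

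\paragraph{The chain tester.}
The \emph{chain tester} of \cite{CGGKW,GKW} queries a uniformly random maximal chain and rejects if the chain contains a $k$-violation. It is shown in \cite{GKW} that a $q$-query non-adaptive one-sided tester forces the chain tester to succeed with probability $\Omega(q^{-(k+1)})$. We analyze the chain tester directly.

\begin{theorem}\label{thm:chain}
Let $n\ge2$, $2\le k\le g$ and $2^{-n}\le\eps\le1/2$. If $f$ is $\eps$-far from $\M_g$, then a uniformly random maximal chain contains a $k$-violation of $f$ with probability at least
\[ p_0=\eps\cdot g^{-52\frac kg\sqrt{n\ln(1/\eps)}}. \]
Moreover, $Q(n,k,g,\eps)\le(k+1)\lceil2/p_0\rceil$.
\end{theorem}

A far function has many disjoint violations, but their steps could point in very special directions. The main work in the proof is to re-match the points of these violations so that the steps have high entropy. A random chain then has a good chance of following them.

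\subsection{Parametrized monotonicity testing on the hypercube}

The general theorem of \cite{GKW} concerns $(k,g)$-testing, a parametrized problem in the sense of \cite{PRR}. It states that, at a small constant distance and for $2\le k\le g=o(\sqrt n)$, the complexity is $2^{\Omega(k\sqrt n/g^2)}$. Our main theorem multiplies this exponent by $g\ln g$, adds the dependence on $\eps$, and shows that the result is optimal.

\begin{theorem}\label{thm:main}
There are constants $c,\eps_0>0$ such that, if $2\le k\le g$, $0<\eps\le\eps_0$ and $g^2\ln(1/\eps)\le cn$, then
\[ Q(n,k,g,\eps)=g^{\,\Theta\left(\frac kg\sqrt{n\ln(1/\eps)}\right)}. \]
\end{theorem}

For constant $\eps$ this covers the whole nontrivial range of $g$ up to a constant factor, because no function is $\eps$-far from $\M_g$ once $g>\sqrt{2n\ln(4/\eps)}$ (Claim~\ref{clm:short}). For bounded $g$ it covers distances down to $2^{-\Omega(n)}$. Our $\eps_0$ is very small, and we have not tried to optimize it.

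For the running example of \cite{GKW}, where the lower bound was $2^{\Omega(n^{0.48})}$, we get the following.

\begin{corollary}
At any constant distance $\eps\le\eps_0$, non-adaptive one-sided $(2,n^{0.01})$-testing has query complexity $2^{\Theta(n^{0.49}\log n)}$.
\end{corollary}

Theorems~\ref{thm:chain} and~\ref{thm:main} also show that $Q^{O(1)}$ repetitions of the chain tester suffice, with a power that does not depend on $k$.

We outline the lower bound for constant $\eps$. As in \cite{GKW}, the alternations of the hard function are hidden on random sets of coordinates. There, a single set of about $n(k/g)^2$ coordinates carries all of them, so they lie only about $k\sqrt n/g^2$ levels apart. We place them about $\sqrt n/g$ levels apart, which is the most that the middle of the cube allows. We also require each alternation to take place within a hidden block of only about $n/g^{6/5}$ coordinates. One such block cannot carry $g$ alternations, so we use a tree of blocks, in which the weight of each block selects which child is relevant. To prove that the function is far from $\M_g$, we construct a random chain that passes through many blocks. It uses only about the square root of the number of blocks, chosen at random, and this keeps its points close to uniformly distributed.

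\subsection{Related work and the larger perspective}

The number of alternations of a function governs how many negation gates are needed to compute it \cite{Markov}, and Blais et al.\ \cite{BCOST} studied the learnability of $k$-monotone functions for this reason. Black \cite{Black} obtained nearly tight bounds for testers that see only uniform samples. In that model one-sided error requires $2^{\Theta(n)}$ samples.

Besides the construction of \cite{GKW}, our lower bound draws on two ideas from monotonicity testing. The first is to let some coordinates select which others matter, as in \cite{BB,CWX}. The second is to bound one-sided testers by a union bound over pairs of queries, as in \cite{FLNRRS}.

The re-matching step of our upper bound comes from discrete optimal transport. Ollivier and Villani \cite{OV} studied the entropy of midpoints in the hypercube, and Gozlan, Roberto, Samson and Tetali \cite{GRST} related it to the quadratic transport inequality of Marton \cite{Marton}. Entropy-maximizing geodesics of the kind we use appear in the work of L\'eonard \cite{Leonard}, Hillion \cite{Hillion}, Yancey \cite{Yancey} and Samson \cite{Samson}. In particular, Samson proves convexity of relative entropy with a Marton-type term along such geodesics. Claim~\ref{clm:spread} is a variant of these results that bounds the entropy of a monotone coupling. We give a short proof from first principles.

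Our lower bound uses both non-adaptivity and one-sided error, and we claim no lower bound for other testers. In particular, we do not answer the following.

\begin{question}
At constant distance, can $2$-monotonicity be tested adaptively with $\mathrm{poly}(n)$ queries?
\end{question}

\paragraph{Organization.}
Section~\ref{sec:lb} proves the lower bound of Theorem~\ref{thm:main}. Section~\ref{sec:ub} proves Theorem~\ref{thm:chain} and deduces the upper bound.

\section{Lower Bounds over the Hypercube}\label{sec:lb}

A permutation $\pi$ of $[n]$ acts on $\cube$ by permuting coordinates. We first construct a far function in which every violation contains a pair of points that is hard to guess.

\begin{theorem}\label{thm:hard}
Under the hypotheses of Theorem~\ref{thm:main}, there are a function $f$, a set of pairs $x\prec y$ called \emph{critical}, and a number $\rho\le g^{-\Omega(\frac kg\sqrt{n\ln(1/\eps)})}$ such that
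\begin{enumerate}
\item[(i)] $f$ is $\eps$-far from $\M_g$;
\item[(ii)] every $k$-violation of $f$ contains a critical pair;
\item[(iii)] for any fixed $x\prec y$ and a uniformly random permutation $\pi$, the pair $(\pi x,\pi y)$ is critical with probability at most $\rho$.
\end{enumerate}
\end{theorem}

We then show that such a function defeats every non-adaptive one-sided tester. Since we count pairs and not $(k+1)$-tuples, nothing is lost as $k$ grows.

\begin{theorem}\label{thm:reduction}
If $f$ and $\rho$ satisfy (i)--(iii), then $Q(n,k,g,\eps)\ge\rho^{-1/2}$.
\end{theorem}

Together, these two theorems give the lower bound of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:hard}}

We write $\rng{a}=\{0,1,\dots,a-1\}$. We use two standard facts, which follow from Hoeffding's inequality and Stirling's formula respectively.

\begin{fact}\label{fact:tail}
For $a>0$, the fraction of points $x\in\cube$ with $\bigl||x|-n/2\bigr|>a$ is at most $2e^{-2a^2/n}$.
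\end{fact}

\begin{fact}\label{fact:binom}
There is a constant $C_0\ge1$ such that $2^{-m}\binom mu\ge1/(C_0h)$ whenever $h\ge32$ is an even integer, $m=h^2$, and $u$ is an integer with $|u-m/2|\le2h$.
\end{fact}

\subsubsection{The Hard Function}

Let $s\ge2$, $w\ge1$ and $K\ge1$ be integers, to be chosen later, and put
\[ b=2s^2,\qquad h=4bw=8s^2w,\qquad m=h^2,\qquad B=1+b+b^2+b^3\le15s^6. \]
Assume that $KBm\le n$. Take $K$ complete $b$-ary trees with nodes at depths $0,1,2,3$, so that each tree has $B$ nodes. The children of each internal node are numbered by $\rng b$. Give each node $v$ a \emph{block} of $m$ coordinates, with all blocks disjoint, and let $|x|_v$ be the weight of $x$ on this block.

For $p\in\rng{2b}$, we say that $v$ has \emph{position} $p$ at $x$ if
\[ m/2+2pw\le|x|_v<m/2+(2p+1)w. \]
If there is no such $p$, then $v$ has no position. Consecutive positions are thus separated by $w$ weights with no position.

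Given $x$, we walk down each tree from its root. At an internal node with position $p$, we move to child number $\lfloor p/2\rfloor$. At a node with no position, we stop.

\begin{definition}
Let $F(x)=1$ if both of the following hold, and $F(x)=0$ otherwise.
\begin{itemize}
\item In every tree, the walk visits four nodes, and all four have positions.
\item For each depth $d\in\{0,1,2,3\}$, the sum of the positions of the $K$ nodes visited at depth $d$ is divisible by $K$.
\end{itemize}
When $F(x)=1$, the array of these $4K$ positions is the \emph{label} of $x$.
\end{definition}

For constant $\eps$ one may think of $K=1$, in which case the second condition is vacuous. For $x\preceq y$ define
\[ \Delta(x,y)=\sum_v\left\lfloor\frac{|y|_v-|x|_v}{w}\right\rfloor, \]
where the sum is over all $KB$ nodes. Note that $\Delta(x,y)\ge\Delta(x,z)+\Delta(z,y)$ when $x\preceq z\preceq y$.

\begin{claim}\label{clm:cross}
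If $x\prec z\prec y$, $F(x)=F(y)=1$ and $F(z)=0$, then $\Delta(x,y)\ge K$.
\end{claim}

\begin{proof}
Suppose that $x$ and $y$ have the same label. Then they visit the same nodes. Each position is an interval of weights, so these nodes have the same positions at $z$. This gives $F(z)=1$, a contradiction.

So let $d$ be the first depth at which the labels differ. The walks for $x$ and $y$ visit the same nodes $v_1,\dots,v_K$ at depth $d$. Let $p_j\le p'_j$ be the positions of $v_j$ at $x$ and at $y$. Then $\sum_j(p'_j-p_j)$ is positive and divisible by $K$, so it is at least $K$. Whenever $p'_j>p_j$,
\[ |y|_{v_j}-|x|_{v_j}>\bigl(2(p'_j-p_j)-1\bigr)w\ge(p'_j-p_j)w. \]
Summing over $j$ proves the claim.
\end{proof}

\subsubsection{The Hard Function Is Far from $g$-Monotone}

\begin{claim}\label{clm:far}
There is an absolute constant $\Lambda\ge2$ such that $F$ is $e^{-\Lambda K}$-far from $\M_g$ for every $g\le s^5$.
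\end{claim}

To prove this we construct a random chain on which $F$ alternates $s^5$ times between $1$ and $0$, and whose points are well spread over the cube. For every node $v$, make the following choices, all independently.
\begin{itemize}
\item Choose $u_v$ from the binomial distribution $\mathrm{Bin}(m,1/2)$. Choose integers $u_v^-\in[m/2-h,\,m/2)$, $u_v^+\in[m/2+h,\,m/2+2h)$ and $\eta_v\in\rng w$ uniformly.
\item If $v$ is internal, choose $\gamma_v,\sigma_{v,0},\dots,\sigma_{v,s-1}\in\rng s$ uniformly, and set
\[ i_v(t)=(\gamma_v+t)s+\sigma_{v,t}\qquad(t\in\rng s). \]
If $v$ is a leaf, choose $\gamma_v\in\rng{s^2}$ uniformly, and set $i_v(t)=\gamma_v+t$ for $t\in\rng{s^2}$.
\item Choose a uniformly random maximal chain in the cube on the block of $v$.
\end{itemize}
Also fix uniformly random values for the coordinates outside all blocks. For every node, $i_v$ is strictly increasing with values in $\rng b$. For each fixed $t$, the value $i_v(t)$ is uniform on a set of size $s^2$.

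Some nodes now receive an \emph{address}. Each root has the empty address. If an internal node $v$ has address $a$, then for each $t\in\rng s$ its child number $i_v(t)$ has address $(a,t)$. No other node has an address.

A \emph{time} is a tuple $\tau=(t_0,t_1,t_2,t_3)\in\rng s^3\times\rng{s^2}$. There are $s^5$ times, and we order them lexicographically. At time $\tau$, a node of depth $d$ with an address is \emph{finished}, \emph{current} or \emph{waiting} according as its address is lexicographically less than, equal to, or greater than $(t_0,\dots,t_{d-1})$. Each tree has exactly one current node at each depth.

Let $\theta=(\theta_{j,d})$ be a $K\times4$ array with entries in $\{0,1,2,3\}$. We define a random point $X(\tau,\theta)$. On the block of a node $v$ at depth $d$ in tree $j$, it equals the point of the chosen chain that has weight
\[
\begin{cases}
u_v&\text{if $v$ has no address,}\\
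u_v^-&\text{if $v$ is waiting,}\\
m/2+\bigl(4\,i_v(t_d)+\theta_{j,d}\bigr)w+\eta_v&\text{if $v$ is current,}\\
u_v^+&\text{if $v$ is finished.}
\end{cases}
\]
The weight of a current node lies in $[m/2,\,m/2+h)$, hence between $u_v^-$ and $u_v^+$.

\begin{claim}\label{clm:density}
There is an absolute constant $M\ge1$ such that, for all fixed $\tau$ and $\theta$ and every $E\subseteq\cube$,
\[ \Pr[X(\tau,\theta)\in E]\le\sqrt{M^K\cdot|E|/2^n}. \]
\end{claim}

\begin{proof}
For a distribution $P$ of the weights of some set of blocks, let
\[ \N(P)=\sum_uP(u)^2/U(u), \]
where $U$ is the product of the distributions $\mathrm{Bin}(m,1/2)$ over these blocks. So $\N(U)=1$. We use three properties.
\begin{enumerate}
\item[(a)] $\N$ is convex in $P$.
\item[(b)] Split the blocks into two sets. If the marginal on the first set has $\N\le A$, and every conditional distribution on the second has $\N\le A'$, then $\N(P)\le AA'$.
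\item[(c)] Take $s$ disjoint copies of a set of blocks. Give a uniformly chosen copy the distribution $P$, and independently give the others $U$. The resulting distribution has
\[ \N=\frac{s\,\N(P)+s(s-1)}{s^2}\le e^{\N(P)/s}. \]
\end{enumerate}
Properties (a) and (b) are immediate from the definition. For (c), the density with respect to $U$ is an average of $s$ terms that are independent under $U$, each with mean $1$ and second moment $\N(P)$.

Define constants by
\[ a_0=C_0,\qquad a_r=C_0e^{a_{r-1}},\qquad M_0=8C_0,\qquad M_r=8C_0e^{a_{r-1}}M_{r-1}. \]
Let $v$ be a node of depth $d=3-r$. Condition on the choices made at its proper ancestors, which determine its status. If $v$ has no address, the weights in its subtree have distribution $U$. We show by induction on $r$ that they have $\N\le a_r$ if $v$ is waiting or finished, and $\N\le M_r$ if $v$ is current.

Suppose that $v$ is waiting or finished. Its own weight is uniform on $h$ values and independent of the rest of the subtree. By Fact~\ref{fact:binom} this weight has $\N\le C_0$, which settles the case $r=0$. For $r\ge1$, divide the children into $2s$ groups of $s$ consecutive children, and condition on $\gamma_v$. In each of the groups $\gamma_v,\dots,\gamma_v+s-1$, one uniformly chosen child has an address, and it has the same status as $v$. No other child has an address, and the groups are independent. By (c) and induction, the subtrees in each of these $s$ groups jointly have $\N\le e^{a_{r-1}/s}$. Properties (b) and (a) give $\N\le C_0e^{a_{r-1}}=a_r$.

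Suppose that $v$ is current. Its own weight is uniform on $s^2w=h/8$ values, so it has $\N\le8C_0$. This settles the case $r=0$. For $r\ge1$, condition on this weight. It determines $i_v(t_d)$, hence $\gamma_v$ and $\sigma_{v,t_d}$, and it is independent of the other $\sigma_{v,t}$ and of all choices below $v$. Child number $i_v(t_d)$ is current, and no other child in its group has an address. In each of $s-1$ further groups, one uniformly chosen child is waiting or finished. By (b), (c) and induction, $\N\le8C_0\cdot M_{r-1}\cdot e^{a_{r-1}}=M_r$.

The trees are independent and their roots are current. So the vector of all block weights has $\N\le M^K$, where $M=M_3$. Given this vector, $X(\tau,\theta)$ is uniform among the points with these weights. Its density with respect to the uniform distribution on $\cube$ therefore has second moment at most $M^K$. The claim follows from the Cauchy--Schwarz inequality.
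\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:far}]
For each time $\tau$ we choose $\theta$ as a function of the random choices. Fix a depth $d$, and let $i_1,\dots,i_K$ be the values $i_v(t_d)$ of the current nodes at that depth. Let $R\in\rng K$ satisfy $R\equiv-2\sum_ji_j\pmod K$. Set $\theta_{j,d}=2$ for $1\le j\le R$, and $\theta_{j,d}=0$ for $j>R$. Let $X_\tau=X(\tau,\theta)$, and let $X'_\tau$ be defined in the same way after adding $1$ to $\theta_{1,3}$.

At $X_\tau$, the current node of depth $d$ in tree $j$ has position $2i_j+\theta_{j,d}/2$. Hence the walks visit exactly the current nodes, and the positions at depth $d$ sum to $2\sum_ji_j+R\equiv0\pmod K$. So $F(X_\tau)=1$. At $X'_\tau$, the walk in the first tree reaches a leaf with no position, so $F(X'_\tau)=0$.

Next we check that $X_\tau\prec X'_\tau\prec X_{\tau'}$ whenever $\tau<\tau'$. It suffices to check that no block weight decreases, which is clear for the first pair. For the second pair, the weight of a node with no address is constant. The other nodes pass from waiting to current to finished, and each change of status increases the weight. This leaves a node $v$ of depth $d$ that is current at both times, in which case $t_d\le t'_d$. If $t_d<t'_d$, then $4i_v$ grows by at least $4$, while $\theta_{j,d}$ drops by at most $3$. If $t_d=t'_d$, then $d\le2$ and the two times agree in the entries $t_0,\dots,t_d$. Then $i_1,\dots,i_K$ and $\theta_{j,d}$ are the same at both times, and so is the weight.

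Now let $f'\in\M_g$ and $E=\{x:f'(x)\ne F(x)\}$. If there are $\ell$ times at which both $X_\tau$ and $X'_\tau$ lie outside $E$, then $f'$ takes the values $1,0,\dots,1,0$ on a chain of $2\ell$ points. Hence $2\ell\le g\le s^5$. So, for every outcome of the random choices, the set $\{X_\tau,X'_\tau\}$ meets $E$ at half of the times or more. Some fixed $\tau$ therefore has this property with probability at least $1/2$. Both points have the form $X(\tau,\theta)$ for one of the $4^{4K}$ arrays $\theta$. By Claim~\ref{clm:density},
\[ \frac12\le\sum_\theta\Pr[X(\tau,\theta)\in E]\le4^{4K}\sqrt{M^K|E|/2^n}. \]
Thus $|E|/2^n\ge(4^9M)^{-K}$, and we may take $\Lambda=\ln(4^9M)$.
\end{proof}

\subsubsection{The Hard Function vs.\ a Fixed Pair of Queries}

\begin{claim}\label{clm:pair}
Let $x\prec y$ with $|y\setminus x|\le W$, and let $J\ge1$ be an integer. For a uniformly random permutation $\pi$,
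\[ \Pr[\Delta(\pi x,\pi y)\ge J]\le\left[\frac{eKB}{J}\left(\frac{e^2Wm}{nw}\right)^{w}\right]^J. \]
\end{claim}

\begin{proof}
If $\Delta(\pi x,\pi y)\ge J$, then $y\setminus x$ has $J$ disjoint subsets of size $w$, each of which is mapped by $\pi$ into a single block. In particular, we may assume that $wJ\le n$. The number of unordered families of $J$ disjoint subsets of size $w$ is at most
\[ \frac1{J!}\binom{|y\setminus x|}{w}^J\le\Bigl(\frac eJ\Bigr)^J\Bigl(\frac{eW}{w}\Bigr)^{wJ}. \]
For each family, there are $(KB)^J$ ways to assign a block to each member, with repetitions allowed. The probability that $\pi$ maps every member into its assigned block is at most
\[ \frac{m^{wJ}}{n(n-1)\cdots(n-wJ+1)}\le\Bigl(\frac{em}{n}\Bigr)^{wJ}. \]
Here we used that the geometric mean of the factors in the denominator is at least $(n!)^{1/n}\ge n/e$. A union bound finishes the proof.
\end{proof}

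\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eps_0=e^{-2\Lambda}$, and set
\[ K=\left\lfloor\frac{\ln(1/\eps)}{2\Lambda}\right\rfloor,\qquad
s=\max\bigl\{\lceil900\Lambda\rceil,\ \lceil g^{1/5}\rceil\bigr\},\qquad
w=\left\lfloor\frac{\sqrt{n/K}}{32s^5}\right\rfloor. \]
Then $K\ge1$, $K=\Theta(\ln(1/\eps))$ and $g\le s^5=O(g)$. Since $\sqrt{n/K}\ge g/\sqrt c$, we have $w\ge28$ if $c$ is small enough. The blocks fit, because $KBm\le960Ks^{10}w^2\le n$.

Put $W=2\sqrt{\Lambda Kn}$ and $J=\lfloor k/2\rfloor K$. Define
\[ f(x)=\begin{cases}F(x)&\text{if }\bigl||x|-n/2\bigr|\le W/2,\\0&\text{otherwise.}\end{cases} \]
Call a pair $x\prec y$ critical if $|y\setminus x|\le W$ and $\Delta(x,y)\ge J$.

(i) By Claim~\ref{clm:far} and Fact~\ref{fact:tail}, the distance from $f$ to $\M_g$ is at least
\[ e^{-\Lambda K}-2e^{-2\Lambda K}\ge e^{-2\Lambda K}\ge\eps. \]

(ii) Let $x_0\prec\dots\prec x_k$ be a $k$-violation of $f$, and let $t=\lfloor k/2\rfloor$. As $f(x_0)=f(x_{2t})=1$, all of $x_0,\dots,x_{2t}$ have weight within $W/2$ of $n/2$. Hence $|x_{2t}\setminus x_0|\le W$, and $f$ agrees with $F$ on these points. Claim~\ref{clm:cross} gives $\Delta(x_{2j},x_{2j+2})\ge K$ for each $j\in\rng t$. So $\Delta(x_0,x_{2t})\ge J$, and $(x_0,x_{2t})$ is critical.

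(iii) If $|y\setminus x|>W$, the probability is zero. Otherwise we apply Claim~\ref{clm:pair}. We have $eKB/J\le15es^6\le s^7$, and
\[ \frac{e^2Wm}{nw}=128e^2\sqrt{\Lambda K/n}\cdot s^4w\le\frac{4e^2\sqrt\Lambda}{s}\le\frac{30\sqrt\Lambda}{s}\le s^{-1/2}. \]
Since $w\ge28$, the probability is at most $s^{(7-w/2)J}\le s^{-wJ/4}$. We take $\rho=s^{-wJ/4}$. This has the required size, because $s\ge g^{1/5}$ and
\[ wJ\ge\frac{\sqrt{n/K}}{64s^5}\cdot\frac{kK}{3}=\Omega\Bigl(\frac kg\sqrt{n\ln(1/\eps)}\Bigr).\qedhere \]
\end{proof}

\subsection{The reduction}

We need the extendability of $k$-monotone functions, observed in \cite{CGGKW}. We include the short proof.

\begin{fact}\label{fact:extend}
If $D\subseteq\cube$ contains no $k$-violation of $f$, then some function in $\M_k$ agrees with $f$ on $D$.
\end{fact}

\begin{proof}
Let $\lambda(x)$ be the largest number of points in an ascending sequence in $\{y\in D:y\preceq x\}$ on which $f$ reads $1,0,1,\dots$. The empty sequence is allowed. Then $\lambda$ is monotone and $0\le\lambda\le k$. For $x\in D$ we have $f(x)\equiv\lambda(x)\pmod2$, since otherwise $x$ could be appended to a longest sequence. Along a $k$-violation of $\lambda\bmod2$, the value of $\lambda$ would start at $1$ or more and increase $k$ times, which is impossible. So $\lambda\bmod2$ is the required function.
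\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Consider a non-adaptive one-sided $(k,g)$-tester that makes $q$ queries. By Fact~\ref{fact:extend}, with probability $1$ it rejects only if its queries contain a $k$-violation. Run it on $f\circ\pi$ for a uniformly random permutation $\pi$. By (i), this input is always $\eps$-far from $\M_g$.

By averaging, there is a fixed set $D$ of at most $q$ points such that $\pi D$ contains a $k$-violation of $f$ with probability at least $2/3$. By (ii), $\pi D$ then contains a critical pair. By (iii) and a union bound, $\binom q2\rho\ge2/3$. Hence $q\ge\rho^{-1/2}$.
\end{proof}

\section{Upper Bounds over the Hypercube}\label{sec:ub}

In this section we prove Theorem~\ref{thm:chain}. Entropy $H$, mutual information $I$ and relative entropy $\mathrm{KL}$ are measured with natural logarithms. We use the following consequence of Jensen's inequality: if a distribution $P'$ is supported on an event $\mathcal E$, then
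\begin{equation}\label{eq:kl}
P(\mathcal E)\ge e^{-\mathrm{KL}(P'\|P)}.
\end{equation}

We first find many short violations. The use of disjoint violations in the middle levels follows \cite{CGGKW}.

\begin{claim}\label{clm:short}
Let $2\le k\le g$, and let $f$ be $\eps$-far from $\M_g$. Put
\[ W=\sqrt{2n\ln(4/\eps)},\qquad\kappa=\ln\frac{2(g+1)}{\eps}. \]
Then $g\le W$, and there is a random $k$-violation $X_0\prec\dots\prec X_k$ of $f$ such that $H(X_j)\ge n\ln2-\kappa$ for every $j$, and $\E|X_k|-\E|X_0|\le2kW/g$.
\end{claim}

\begin{proof}
Let $D$ be the set of points whose weight is within $W/2$ of $n/2$. By Fact~\ref{fact:tail}, it misses at most an $\eps/2$ fraction of the cube. Take a maximal family of pairwise disjoint $g$-violations in $D$. The rest of $D$ contains no $g$-violation. By Fact~\ref{fact:extend}, the family must then cover at least $\eps2^n/2$ points, so it has at least $e^{-\kappa}2^n$ members. In particular it is nonempty, which gives $g\le W$.

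Let $V_0\prec\dots\prec V_g$ be a uniformly random member. By disjointness, $H(V_j)\ge n\ln2-\kappa$ for each $j$. Let $k'$ be the even number in $\{k,k+1\}$. For each integer $0\le i\le(g-k)/k'$, the window $V_{ik'},\dots,V_{ik'+k}$ is a $k$-violation. The number of windows is at least
\[ \max\Bigl\{1,\ \frac{g-k+1}{k+1}\Bigr\}\ge\frac g{2k}, \]
as one sees by treating $g\le2k$ and $g>2k$ separately. Two windows share at most an endpoint, so their increases in weight sum to at most $W$. Some window therefore has expected increase at most $2kW/g$.
\end{proof}

The next claim is the re-matching step.

\begin{claim}\label{clm:spread}
Let $\mu$ and $\nu$ be distributions on $\cube$, each of entropy at least $n\ln2-\kappa$. Suppose that they have a coupling $(X,Y)$ with $X\preceq Y$ always, and let $\ell=\E|Y|-\E|X|$. Then they have such a coupling which also satisfies, for every $\beta>0$,
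\[ H(Y\mid X)\ge\ell\ln\frac1\beta-\frac{8\kappa}{\beta}. \]
\end{claim}

\begin{proof}
Among all random triples $X\preceq Z\preceq Y$ with $X\sim\mu$ and $Y\sim\nu$, choose one that maximizes $H(X,Z,Y)$. A maximizer exists by compactness. It has two properties.
\begin{enumerate}
\item[(a)] Given $(X,Y)$, the point $Z$ is uniform on $\{z:X\preceq z\preceq Y\}$.
\item[(b)] Given $Z$, the points $X$ and $Y$ are independent.
\end{enumerate}
Indeed, if (a) failed we could resample $Z$ uniformly given $(X,Y)$. If (b) failed we could resample $X$ and $Y$ independently given $Z$. Either operation preserves the constraints and strictly increases the entropy.

Put $S=Y\setminus X$, $S_1=Z\setminus X$ and $S_2=Y\setminus Z$. By (a), the pair $(S_1,S_2)$ is obtained by splitting $S$ with fair coins that are independent of $(X,Y)$. Hence $H(S_2\mid X)=H(S_1\mid X)=H(Z\mid X)$. By (b), $H(S_2\mid X,S_1)=H(Y\mid X,Z)=H(Y\mid Z)$. The same reasoning applies from the other end, so
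\[ I(S_1;S_2\mid X)=H(Z\mid X)-H(Y\mid Z),\qquad I(S_1;S_2\mid Y)=H(Z\mid Y)-H(X\mid Z). \]
Adding these identities and using $H(Z)\le n\ln2$, we get
\begin{equation}\label{eq:mid}
I(S_1;S_2\mid X)+I(S_1;S_2\mid Y)=2H(Z)-H(X)-H(Y)\le2\kappa.
\end{equation}

Thus $S_1$ and $S_2$ share little information, although they are always disjoint. We use this to show that $S$ is spread out. Define the random variables
\[ p_i=\Pr\bigl[i\in S\bigm|X,\ S\cap[i-1]\bigr]. \]
Let $\alpha_i$ and $\alpha'_i$ be the indicators of $i\in S_1$ and $i\in S_2$, and let $\mathcal F_i=(X,\,S_1\cap[i-1],\,S_2\cap[i-1])$. The coins are independent of $(X,S)$. So, given $\mathcal F_i$, each of $\alpha_i$ and $\alpha_i'$ equals $1$ with probability $p_i/2$, and they are never both $1$. Under the product of their conditional marginals, they are both $1$ with probability $p_i^2/4$. By \eqref{eq:kl},
\[ I(\alpha_i;\alpha'_i\mid\mathcal F_i)\ge\E\bigl[-\ln(1-p_i^2/4)\bigr]\ge\tfrac14\E p_i^2. \]
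By the chain rule, and because conditioning does not increase entropy,
\begin{align*}
I(S_1;S_2\mid X)&=H(S_1\mid X)+H(S_2\mid X)-H(S_1,S_2\mid X)\\
&\ge\sum_i\bigl[H(\alpha_i\mid\mathcal F_i)+H(\alpha'_i\mid\mathcal F_i)-H(\alpha_i,\alpha'_i\mid\mathcal F_i)\bigr]
\ge\frac14\sum_i\E p_i^2.
\end{align*}
With \eqref{eq:mid}, this gives $\sum_i\E p_i^2\le8\kappa$. We also have $\sum_i\E p_i=\E|S|=\ell$. Finally, apply the chain rule to $S$ and use $\ln(1/p)\ge\ln(1/\beta)-p/\beta$:
\[ H(Y\mid X)=H(S\mid X)\ge\sum_i\E\Bigl[p_i\ln\frac1{p_i}\Bigr]\ge\ell\ln\frac1\beta-\frac{8\kappa}\beta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Take $W$, $\kappa$ and $X_0,\dots,X_k$ from Claim~\ref{clm:short}, and let $\ell=\E|X_k|-\E|X_0|\le2kW/g$. Set
\[ \delta=\frac W{2gn},\qquad\beta=\frac{\kappa g}{W}. \]
Since $\eps\ge2^{-n}$ and $n\ge2$, we have $W\le2n$, and so $\delta\le1/2$.

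Consider the following walk. Choose $y_0$ uniformly from $\cube$. For $j=1,\dots,k$, obtain $y_j$ from $y_{j-1}$ by changing each $0$ to $1$ independently with probability $\delta$. Let $P$ be the distribution of $(y_0,\dots,y_k)$. As $-\ln(1-\delta)\le2\delta$, every sequence $y_0\preceq\dots\preceq y_k$ satisfies
\begin{equation}\label{eq:walk}
-\ln P(y_0,\dots,y_k)\le n\ln2+(|y_k|-|y_0|)\ln\frac1\delta+2k\delta n.
\end{equation}

Apply Claim~\ref{clm:spread} to the distributions of $X_{j-1}$ and $X_j$, for each $j$. Join the resulting couplings into a Markov chain $X'_0\preceq\dots\preceq X'_k$, and let $P'$ be its distribution. Each $X'_j$ is distributed as $X_j$, so $f$ still reads $1,0,1,\dots$ along the chain. Thus $P'$ is supported on $k$-violations of $f$. Its entropy is
\[ H(X'_0)+\sum_{j=1}^kH(X'_j\mid X'_{j-1})\ge n\ln2-\kappa+\ell\ln\frac1\beta-\frac{8k\kappa}\beta. \]
Subtracting this from the expectation of \eqref{eq:walk} under $P'$ gives
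\[ \mathrm{KL}(P'\|P)\le\kappa+\ell\ln\frac\beta\delta+2k\delta n+\frac{8k\kappa}\beta=\kappa+\ell\ln\frac\beta\delta+\frac{9kW}g. \]

It remains to estimate these terms. We have $\beta/\delta=g^2\kappa/\ln(4/\eps)$ and $\kappa=\ln(4/\eps)+\ln\frac{g+1}2$. Hence $g^2\le\beta/\delta\le g^3$. Also $9\le13\ln g$, and $kW/g\ge2$ because $g\le W$. The last bound gives
\[ \kappa\le\ln\frac1\eps+3\ln g\le\ln\frac1\eps+\frac{2kW}g\ln g. \]
Since $\eps\le1/2$, we have $W\le\sqrt{6n\ln(1/\eps)}$. Altogether,
\[ \mathrm{KL}(P'\|P)\le\ln\frac1\eps+\frac{21kW}g\ln g\le\ln\frac1\eps+52\,\frac kg\sqrt{n\ln(1/\eps)}\,\ln g=\ln\frac1{p_0}. \]
By \eqref{eq:kl}, the walk is a $k$-violation of $f$ with probability at least $p_0$.

The tester queries $\lceil2/p_0\rceil$ independent walks and rejects if one of them is a $k$-violation. It is non-adaptive and one-sided, and it rejects $f$ with probability at least $1-e^{-2}>2/3$.

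Finally, $P$ is invariant under permutations of the coordinates. Conditioned on its weights, the walk is therefore distributed as the points with those weights on a uniformly random maximal chain. So such a chain also contains a $k$-violation with probability at least $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorems~\ref{thm:hard} and~\ref{thm:reduction}. For the upper bound, we may assume that $c\le1$. The hypothesis $g^2\ln(1/\eps)\le cn$ then gives $\eps\ge2^{-n}$ and
\[ 1\le\ln\frac1\eps\le\frac1g\sqrt{n\ln(1/\eps)}. \]
So the factors $1/\eps$ and $k+1\le g^2$ in the bound of Theorem~\ref{thm:chain} are both at most $g^{O(\frac kg\sqrt{n\ln(1/\eps)})}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BB} A.~Belovs and E.~Blais. A polynomial lower bound for testing monotonicity. In \emph{STOC}, 2016.

\bibitem{Black} H.~Black. Nearly optimal bounds for sample-based testing and learning of $k$-monotone functions. In \emph{RANDOM}, 2024. arXiv:2310.12375.

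\bibitem{BCOST} E.~Blais, C.~L. Canonne, I.~C. Oliveira, R.~A. Servedio, and L.-Y. Tan. Learning circuits with few negations. In \emph{RANDOM}, 2015.

\bibitem{CGGKW} C.~L. Canonne, E.~Grigorescu, S.~Guo, A.~Kumar, and K.~Wimmer. Testing $k$-monotonicity: the rise and fall of Boolean functions. \emph{Theory of Computing}, 15(1):1--55, 2019. arXiv:1609.00265.

\bibitem{CWX} X.~Chen, E.~Waingarten, and J.~Xie. Beyond Talagrand functions: new lower bounds for testing monotonicity and unateness. In \emph{STOC}, 2017.

\bibitem{FLNRRS} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. In \emph{STOC}, 2002.

\bibitem{GGLRS} O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky. Testing monotonicity. \emph{Combinatorica}, 20(3), 2000.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali. Displacement convexity of entropy and related inequalities on graphs. \emph{Probability Theory and Related Fields}, 160, 2014. arXiv:1207.5116.

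\bibitem{GKW} E.~Grigorescu, A.~Kumar, and K.~Wimmer. Flipping out with many flips: hardness of testing $k$-monotonicity. \emph{SIAM Journal on Discrete Mathematics}, 33(4):2111--2125, 2019. Statements are quoted from arXiv:1705.04205.

\bibitem{Hillion} E.~Hillion. Entropy along $W_{1,+}$-geodesics on graphs. arXiv:1406.5089, 2014.

\bibitem{KMS} S.~Khot, D.~Minzer, and M.~Safra. On monotonicity testing and Boolean isoperimetric-type theorems. \emph{SIAM Journal on Computing}, 47(6), 2018.

\bibitem{Leonard} C.~L\'eonard. Lazy random walks and optimal transport on graphs. \emph{Annals of Probability}, 44(3), 2016.

\bibitem{Markov} A.~A. Markov. On the inversion complexity of a system of functions. \emph{Journal of the ACM}, 5(4), 1958.

\bibitem{Marton} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geometric and Functional Analysis}, 6(3), 1996.

\bibitem{OV} Y.~Ollivier and C.~Villani. A curved Brunn--Minkowski inequality on the discrete hypercube. \emph{SIAM Journal on Discrete Mathematics}, 26(3), 2012. arXiv:1011.4779.

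\bibitem{PRR} M.~Parnas, D.~Ron, and R.~Rubinfeld. Tolerant property testing and distance approximation. \emph{Journal of Computer and System Sciences}, 72(6), 2006.

\bibitem{Samson} P.-M. Samson. Entropic curvature on graphs along Schr\"odinger bridges at zero temperature. arXiv:2003.05179, 2020.

\bibitem{Yancey} M.~Yancey. Probabilistic and geometrical applications to graph theory. arXiv:1705.09725, 2017.

\end{thebibliography}

\end{document}
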